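\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cbar}{\widehat{\mathbb{C}}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}

\begin{document}
\title[Coiling curves and renormalization]{Coiling curves and renormalization:\\ a metric proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Yang and Yang showed that adjacent small Julia sets of a post-critically finite rational map are disjoint exactly when the curve between them is coiling, and that a map with a coiling curve is renormalizable. We give short proofs of both results.

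In the $n$-th pullback of an expanding metric, a small Julia set lies within a bounded distance of its $n$-th piece, while the cost of crossing $k$ curves grows linearly in $k$. This separates the small Julia sets and yields the renormalization domain as a metric neighborhood. The piece to be renormalized is found by a walk in a finite tree.
\end{abstract}
\maketitle

\section{Introduction}
Thurston's characterization of rational maps \cite{DH93} is formulated in terms of multicurves that are invariant up to isotopy. Pilgrim \cite{Pil} used such multicurves to cut a branched covering into smaller ones. For a rational map, the smaller maps leave traces in the Julia set, called small Julia sets. These may overlap, as they do for a mating. Cui, Peng and Tan \cite{CPT} proved that for a Cantor multicurve they are disjoint and come from renormalizations. Cui, Yang and Yang \cite{CYY} then settled the case of an arbitrary completely stable multicurve. The purpose of this paper is to give simpler proofs of their results. We begin with the terminology.

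Let $f$ be a {\bf post-critically finite (PCF)} rational map of degree at least $2$, with post-critical set $\PPP_f$. A {\bf marked set} is a finite set $\PPP\supset\PPP_f$ with $f(\PPP)\subset\PPP$. The default choice is $\PPP=\PPP_f$, and isotopies are taken rel $\PPP$. A Jordan curve in $\cbar\sm\PPP$ is {\bf essential} if it has at least two marked points on each side. A {\bf multicurve} $\G$ is a non-empty finite family of disjoint essential curves, no two of them isotopic. It is {\bf completely stable} if the essential curves of $f^{-1}(\G)$ represent exactly the isotopy classes of $\G$. For such $\G$ and $\g\in\G$, put
$$
\kappa_n(\g,\G)=\#\{\text{curves of }f^{-n}(\G)\text{ isotopic to }\g\}.
$$
The curve $\g$ is {\bf coiling} in $\G$ if $\kappa_n(\g,\G)\to\infty$.

The components of $\cbar\sm\G$ are the {\bf pieces} of $\G$. For a piece $U$, exactly one component $U^n$ of $\cbar\sm f^{-n}(\G)$ is {\bf parallel} to $U$, that is, isotopic to $U$ once its inessential holes are filled in (see \S\ref{sec:pieces}). The rule $f_\G(U)=f(U^1)$ defines a self-map of the set of pieces. If $U$ has period $p$, then capping off $f^p:U^p\to U$ leads to a rational map $g$, the {\bf combinatorial renormalization} of $f$ on $U$ (see \S\ref{sec:like}). The {\bf small Julia set} $\JJJ_U$ is defined in \cite{CYY} as the image of $\JJJ_g$ under a semi-conjugacy, and by pullback when $U$ is not periodic. We check in \S\ref{sec:small} that in both cases it is simply the Hausdorff limit
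$$
\JJJ_U=\lim_{n\to\infty}\pa U^n,
$$
and we work with this description. The three theorems below are Theorems 1.2--1.4 of \cite{CYY}.

\begin{thm}\label{thm:disjoint}
Let $\G$ be a completely stable multicurve of a PCF rational map $f$. One can enlarge $\PPP_f$ to a marked set $\PPP$ and, after an isotopy rel $\PPP_f$, enlarge $\G$ to a completely stable multicurve $\G_\PPP$ of $(f,\PPP)$ with the following property. If two pieces $U_1\ne U_2$ of $\,\G_\PPP$ share a boundary curve $\g$, then $\JJJ_{U_1}\cap\JJJ_{U_2}=\emptyset$ if and only if $\g$ is coiling in $\G_\PPP$.
\end{thm}

For a domain $V$ isotopic to a piece $U$ of period $p$, let $V^{kp}$ be the component of $f^{-kp}(V)$ parallel to $U$. Renormalizations are understood in the sense of rational-like maps (see \S\ref{sec:like}).

\begin{thm}\label{thm:renorm}
Let $U$ be a piece of period $p$ whose boundary curves are all coiling in $\G$. Then there is a domain $V$ isotopic to $U$ such that $V^p\Subset V$ and $f^p:V^p\to V$ is hybrid equivalent to the combinatorial renormalization of $f$ on $U$. This map is a renormalization if none of its critical orbits escapes. In every case its restriction $f^p:V^{(k+1)p}\to V^{kp}$ is a renormalization for all large $k$.
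\end{thm}

\begin{thm}\label{thm:coiling}
If a completely stable multicurve of a PCF rational map $f$ contains a coiling curve, then $f$ is renormalizable. The renormalization domains can be chosen so that each of their essential boundary curves is isotopic to a coiling curve.
\end{thm}

The integer $k$ and the word ``essential'' make explicit a convention of \cite{CYY}: domains are compared up to inessential holes, which the domains constructed in \cite[Lemma 4.2]{CYY} may also have. Nothing is lost here, since $k=0$ works whenever any domain isotopic to $U$ would (see the remark after Lemma \ref{lem:straight}).

\vskip 0.24cm
The proofs in \cite{CYY} follow the strategy of \cite{CPT}. The map is deformed to a topological model, and the fibers of the Rees--Shishikura semi-conjugacy are shown not to cross certain annuli. The renormalization domain is then built around an invariant continuum; see also \cite[Theorem 1.5]{CGZ}. Theorem \ref{thm:coiling} requires in addition a study of cycles of curves, with the Cantor case treated separately.

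We stay with the map $f$ itself and compare two lengths (Lemma \ref{lem:key}). The separation of small Julia sets then follows from the triangle inequality, and the domain $V$ is a smoothed metric neighborhood of $U^n$. For Theorem \ref{thm:coiling} we cut along all the coiling curves and use the fact that a walk in a finite tree must turn back. The proofs rely on no result of \cite{CYY} or \cite{CPT}. The tools are the orbifold metric and the lifting of isotopies. The measurable Riemann mapping theorem and Thurston's rigidity theorem serve only to identify the straightening.

Several ideas are borrowed. Setting the growing number of parallel curves against a bounded quantity goes back to \cite{CPT}, where that quantity is an intersection number. Summing the lengths of lifted isotopies is the classical argument behind the Rees--Shishikura theorem \cite{Shi} and homotopy shadowing \cite{IS}; for decompositions of expanding maps see also \cite{BD,DHS}. The idea of adding marked points comes from \cite{CYY}, and the surgery in \S\ref{sec:like} is the usual one \cite{DH85,Buff,CPT}. We do not treat the results of \cite{CYY} on Fatou domains and tuning.

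\section{Pieces and small Julia sets}
In this section $\PPP$ is any marked set and $\G$ is a completely stable multicurve of $(f,\PPP)$. Curves and isotopies are taken to be smooth, and isotopies are ambient. Unless it is a Fatou component, a domain is bounded by finitely many disjoint curves in $\cbar\sm\PPP$.

\subsection{Pulling back pieces}\label{sec:pieces}
A {\bf hole} of a domain $S$ is a component of $\cbar\sm S$ with at most one marked point. Let $\wh S$ be the union of $S$ and its holes. Domains $S$ and $T$ are {\bf parallel} if $\wh S$ and $\wh T$ are isotopic. We call $T\supset S$ a {\bf thickening} of $S$ if $T\sm S$ is a disjoint union of holes of $S$ and of unmarked collars attached along boundary curves of $S$. A thickening of $S$ is parallel to $S$.

Since $\PPP$ contains the critical values of $f^n$, we have the following standard facts.
\begin{itemize}
\item[(L1)] An isotopy $h_t$ rel $\PPP$ with $h_0=\mathrm{id}$ lifts to an isotopy $\wt h_t$ rel $f^{-n}(\PPP)\supset\PPP$ with $\wt h_0=\mathrm{id}$ and $f^n\circ\wt h_t=h_t\circ f^n$ \cite[Proposition 11.3]{BM}.
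\item[(L2)] Unmarked annuli lift to unmarked annuli, and discs with at most one marked point lift to such discs. Hence, if $T$ thickens $S$, each component of $f^{-n}(T)$ contains exactly one component of $f^{-n}(S)$ and thickens it.
\end{itemize}

By these facts and induction, the essential curves of $f^{-n}(\G)$ form an isotopic copy of $\G$ in which each $\g$ is repeated $\kappa_n(\g,\G)\ge1$ times. They cut the sphere into unmarked annuli and one copy of each piece $U$. Removing from this copy the discs bounded by the inessential curves of $f^{-n}(\G)$ leaves the component $U^n$ parallel to $U$.

A {\bf side} is a pair $(U,\g)$, where $\g$ is a boundary curve of the piece $U$. Let $\g_U^n$ be the boundary curve of $U^n$ isotopic to $\g$. We define a self-map of the finite set of sides by
$$
\sigma(U,\g)=\big(f(U^1),f(\g_U^1)\big).
$$

\begin{lem}\label{lem:pieces}
If $\sigma^n(U,\g)=(W,\beta)$, then $f^n(U^{n+m})=W^m$ and $f^n(\g_U^{n+m})=\beta_W^m$ for all $m\ge0$.
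\end{lem}
\begin{proof}
First take $(W,\beta)$ to be the side $(f^n(U^n),f^n(\g_U^n))$. Lift by $f^n$ an isotopy $h_t$ that carries $W$ to $\wh{W^m}$. Then $\wt h_1(U^n)$ is a component of $f^{-n}(\wh{W^m})$. By (L2) it arises from a component of $f^{-n}(W^m)$ by filling in holes. That component is parallel to $U$, so it is $U^{n+m}$, and $\wt h_1(\g_U^n)=\g_U^{n+m}$. This proves both formulas. The case $m=1$ shows by induction on $n$ that $(W,\beta)=\sigma^n(U,\g)$.
\end{proof}

\subsection{Two estimates}
Let $\PPP_\infty\subset\PPP_f$ be the union of the super-attracting cycles. The orbifold metric $\omega_0$ of $f$ is a complete conformal metric on $\cbar\sm\PPP_\infty$ with finitely many cone points, and it dominates a multiple of the spherical metric. The ratio $f^*\omega_0/\omega_0$ is at least $1$, and on each compact subset of $\cbar\sm\PPP_\infty$ it is bounded below by a constant greater than $1$ (see \cite[\S19]{Mil} or \cite[Appendix A]{McM}).

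A weight makes the expansion uniform. On each cycle of Fatou components, let $\tau$ be the Green function with poles at the cycle, scaled on each component so that $\tau\circ f=\mu\tau$ for a constant $\mu>1$. This is possible because $f$ is a power map in B\"ottcher coordinates. Put $u=\max(1,\tau)$ on these components and $u=1$ elsewhere. Then $u\circ f\ge u$, and $u\circ f=\mu u$ near the cycle. So the complete metric $\omega=u\,\omega_0$ satisfies $f^*\omega\ge\lambda\omega$ everywhere, for some $\lambda>1$.

Define the {\bf $n$-length} of a path to be the $\omega$-length of its composition with $f^n$. Let $d_n$ be the resulting distance on $\cbar\sm f^{-n}(\PPP_\infty)$, and let $H_n$ be the associated Hausdorff distance. The metric $d_n$ induces the usual topology and its closed balls are compact, so distances are realized by paths. Moreover,
\begin{equation}\label{eq:expand}
d_{n+1}\ge\lambda\, d_n .
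\end{equation}

A lift under $f^n$ of a path of $\omega$-length $L$ has $n$-length $L$. We use this in two ways. Let $T$ be a domain and $S$ a component of $f^{-n}(T)$. If $h_t$ is an isotopy, the tracks of the points of $\pa T$ have bounded length. Therefore
\begin{equation}\label{eq:track}
H_n\big(\pa S,\,\pa\wt h_1(S)\big)\le L(T,h).
\end{equation}
If $E\subset\ol T\sm\PPP_\infty$ is compact and non-empty, any two points of $E\cup\pa T$ are joined within $\ol T$ by a path of bounded length. Therefore
\begin{equation}\label{eq:inside}
H_n\big(\pa S,\,\ol S\cap f^{-n}(E)\big)\le L(T,E).
\end{equation}
Neither bound depends on $n$ or $S$.

\begin{lem}\label{lem:key}
There are constants $C,c>0$ such that for all $n\ge0$,
\begin{itemize}
\item[(1)] $H_n(\pa U^n,\pa U^{n+1})\le C$ for every piece $U$;
\item[(2)] a path that meets $k$ different curves of $f^{-n}(\G)$ has $n$-length at least $c(k-1)$.
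\end{itemize}
\end{lem}
\begin{proof}
(1) For each of the finitely many pieces $W$, fix an isotopy $h_t$ from $W$ to $\wh{W^1}$. Take $W=f^n(U^n)$ and $S=\wt h_1(U^n)$. As in Lemma \ref{lem:pieces}, $S$ is a component of $f^{-n}(\wh{W^1})$ and $\ol S\cap f^{-n}(\pa W^1)=\pa U^{n+1}$. Now \eqref{eq:track} bounds $H_n(\pa U^n,\pa S)$, and \eqref{eq:inside} bounds $H_n(\pa S,\pa U^{n+1})$.

(2) Surround the curves of $\G$ by disjoint unmarked annuli, with union $N$, and let $c=d_0(\G,\pa N)$. Each component of $f^{-n}(N)$ contains just one curve of $f^{-n}(\G)$. So a path between two different curves leaves $f^{-n}(N)$ and has $n$-length at least $c$. The given path contains $k-1$ consecutive subpaths of this kind.
\end{proof}

\subsection{Small Julia sets}\label{sec:small}
By Lemma \ref{lem:key}(1) and \eqref{eq:expand}, we have $H_n(\pa U^m,\pa U^{m+1})\le C\lambda^{n-m}$ for $m\ge n$. Hence $\pa U^m$ converges to a non-empty compact set $\JJJ_U$, and
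\begin{equation}\label{eq:shadow}
H_n(\pa U^n,\JJJ_U)\le R:=\frac{C\lambda}{\lambda-1}\qquad\text{for all }n\ge0.
\end{equation}
This set lies in the Julia set $\JJJ_f$, because a compact subset of the Fatou set misses $f^{-n}(\G)$ for large $n$. By \eqref{eq:expand} and \eqref{eq:track}, it is unchanged when $\G$ is moved by an isotopy. By \eqref{eq:expand} and \eqref{eq:inside}, if $E$ is a non-empty compact subset of a piece and $E\cap\PPP_\infty=\emptyset$, then
\begin{equation}\label{eq:any}
U^n\cap f^{-n}(E)\longrightarrow\JJJ_U
\end{equation}
as $n\to\infty$ through the integers with $E\subset f^n(U^n)$.

\vskip 0.24cm
\noindent{\bf Comparison of the definitions.} This paragraph only serves to match our statements with those of \cite{CYY}. Let $U$ have period $p$. The definition in \cite[\S2.2]{CYY} involves a deformation $F$ of $f^p$, a domain $W$ isotopic to $U$ that contains its parallel $F$-preimage $W'$, and a copy $Z\subset W\sm\PPP_\infty$ of $\JJJ_g$ with $W'\cap F^{-1}(Z)=Z$. The small Julia set is $h(Z)$, where $h$ is the uniform limit of homeomorphisms $h_n$ that are isotopic to the identity and satisfy $h_n\circ F=f^p\circ h_{n+1}$.

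Put $E=h_0(Z)$. Then $h_n(Z)$ is the part of $f^{-np}(E)$ in the component of $f^{-np}(h_0(W))$ parallel to $U$. Move $\G$ so that $E\subset U$ and $h_0(W)$ is $U$ with collars added. We get $h_n(Z)=U^{np}\cap f^{-np}(E)$, so $h(Z)=\JJJ_U$ by \eqref{eq:any}. If $f_\G^k(U_0)=U$, the pullback of $h(Z)$ belonging to $U_0$ is the limit of $U_0^{np+k}\cap f^{-k}(h_n(Z))$. By \eqref{eq:any} again, this is $\JJJ_{U_0}$.

\section{Separation by coiling curves}
\subsection{Counting curves}
Write $\kappa_n(\g)=\kappa_n(\g,\G)$. Inessential curves have only inessential preimages, and isotopic curves have isotopic preimages. Hence
\begin{equation}\label{eq:count}
\kappa_{n+1}(\g)=\sum_\delta\kappa_n(f(\delta)),
\end{equation}
where $\delta$ runs over the $\kappa_1(\g)$ curves of $f^{-1}(\G)$ isotopic to $\g$. Since $\kappa_1\ge1=\kappa_0$, induction shows that $\kappa_n(\g)$ is non-decreasing in $n$. Denote its limit by $\kappa(\g)\le\infty$. By \eqref{eq:count}, $\g$ is coiling if and only if one of the curves $f(\delta)$ is coiling. In other words, \emph{the coiling curves of $\,\G$, if there are any, form a completely stable multicurve.}

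\begin{lem}\label{lem:refine}
There are a marked set $\PPP'\supset\PPP$ and a completely stable multicurve $\G'$ of $(f,\PPP')$, representing rel $\PPP$ exactly the classes of $\,\G$, such that $\kappa=1$ or $\kappa=\infty$ for each curve of $\,\G'$.
\end{lem}
\begin{proof}
We use induction on the sum of $\kappa(\g)-1$ over the non-coiling curves. If $\kappa_1=1$ for all these curves, then the sum is zero by \eqref{eq:count} and we are done. Otherwise there is an unmarked annulus $A$ bounded by two curves of $f^{-1}(\G)$ isotopic to a non-coiling curve $\g$.

Every component of $\cbar\sm(\G\cup\PPP)$ has negative Euler characteristic. So does every component of its preimage, and hence so does $A\sm f^{-1}(\PPP)$. Thus $A$ contains a point $x\in f^{-1}(\PPP)$. Put $\PPP'=\PPP\cup\{x\}$. Form $\G'$ by choosing one curve of $f^{-1}(\G)$ from each essential isotopy class rel $\PPP'$ that occurs there.

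A disc with at most one point of $\PPP$, bounded by a curve of $f^{-1}(\G)$, lies in $A$ or misses $A$. So no inessential curve becomes essential. Two curves of $f^{-1}(\G)$ that are essential and isotopic rel $\PPP$ remain isotopic unless $x$ lies between them. Thus $\G'$ is a copy of $\G$ with $\g$ replaced by two curves $\g',\g''$. By (L1), $f^{-1}(\G')$ and $f^{-1}(\G)$ represent the same classes rel $f^{-1}(\PPP)\supset\PPP'$. Hence $\G'$ is completely stable.

Since $\G'$ contains a copy of $\G$ and lies in $f^{-1}(\G)$, the number of curves of $f^{-n}(\G')$ isotopic rel $\PPP$ to a given $\beta\in\G$ is between $\kappa_n(\beta)$ and $\kappa_{n+1}(\beta)$. Therefore $\kappa(\g')+\kappa(\g'')=\kappa(\g)$, and the other values of $\kappa$ are unchanged. The sum has dropped by one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disjoint}}
Apply Lemma \ref{lem:refine} to $(f,\PPP_f)$ and $\G$, and call the result $\PPP$ and $\G_\PPP$. In the rest of the proof all notation refers to $\G_\PPP$.

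\vskip 0.24cm
\noindent{\bf Sufficiency.} The $\kappa_n(\g)$ curves of $f^{-n}(\G_\PPP)$ isotopic to $\g$ all separate $U_1^n$ from $U_2^n$. So every path from $\pa U_1^n$ to $\pa U_2^n$ meets all of them. By Lemma \ref{lem:key}(2) and \eqref{eq:shadow},
$$
d_n(\JJJ_{U_1},\JJJ_{U_2})\ge c\,(\kappa_n(\g)-1)-2R.
$$
If $\g$ is coiling, the right side is positive for large $n$.

\vskip 0.24cm
\noindent{\bf Necessity.} If $\g$ is not coiling, then $\kappa_n(\g)=1$ for all $n$. So $\pa U_1^n$ and $\pa U_2^n$ have a common curve for every $n$, and their limits intersect. \hfill$\square$

\section{Renormalization}
From now on $\PPP=\PPP_f$. Passing to an iterate of $f$ preserves complete stability. It also preserves the set of coiling curves, because $\kappa_n$ is monotone.

\subsection{Rational-like maps}\label{sec:like}
Following \cite{CPT,CYY}, we call a proper holomorphic map $h:V'\to V$ of degree at least $2$ {\bf rational-like} if
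\begin{itemize}
\item[(R1)] $V'\Subset V$ are finitely connected domains;
\item[(R2)] no critical orbit of $h$ leaves $V'$;
\item[(R3)] no component of $\cbar\sm V'$ contains two components of $\cbar\sm V$.
\end{itemize}
A rational-like restriction of $f^p$ of degree less than $\deg f^p$ is a {\bf renormalization} of $f$. Put $K=\bigcap_k h^{-k}(V)$. The map $h$ is {\bf hybrid equivalent} to a rational map $g$ if a quasiconformal homeomorphism $\phi$ of $\cbar$ conjugates $h$ to $g$ near $K$, with $\bar\pa\phi=0$ a.e.\ on $K$ and $\pa\phi(K)=\JJJ_g$.

Next we recall the combinatorial renormalization. After replacing $f$ by $f^p$, let $U$ be a fixed piece, and let $V$ be any domain isotopic to $U$. Let $\QQQ$ consist of $\PPP\cap V$ and one point of $\PPP$ from each component of $\cbar\sm V$. Each component $D'$ of $\cbar\sm V^1$ contains at most one point of $\QQQ$, and $f(\pa D')$ bounds a component $D$ of $\cbar\sm V$. Extend $f|_{\ol{V^1}}$ to a branched covering $G$ of $\cbar$ by mapping each $D'$ onto $D$ as a topological power map. Its center is placed at the point of $\QQQ\cap D'$, if there is one, and is sent to the point of $\QQQ\cap D$.

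By (L1) and Alexander's trick, the Thurston equivalence class of $(G,\QQQ)$ is independent of the choices. The combinatorial renormalization is the rational map in this class. We use Thurston's rigidity theorem in the following form: Thurston equivalent PCF rational maps are M\"obius conjugate, unless they are Latt\`es maps (see \cite{DH93} or \cite[Appendix B]{McM}).

The next lemma reduces our task to finding $V$ with $V^1\Subset V$.

\begin{lem}\label{lem:straight}
Let $V$ be isotopic to a fixed piece $U$ and bounded by analytic curves. If $V^1\Subset V$, then the conclusions of Theorem \ref{thm:renorm} hold with $p=1$.
\end{lem}
\begin{proof}
{\bf Step 1: Conditions (R1)--(R3).} Since $V$ is isotopic to $\wh{V^1}$, each component of $\cbar\sm V^1$ that is not a hole contains exactly one component of $\cbar\sm V$, with the same marked points. So $V$ thickens $V^1$. By (L2) and induction, $V^k$ thickens $V^{k+1}$, and $V^{k+1}=V^1\cap f^{-1}(V^k)\Subset V^k$. Thus $f:V^{k+1}\to V^k$ satisfies (R1) and (R3) for all $k\ge0$, and its degree does not depend on $k$. For large $k$, every critical point in $V^{k+1}$ belongs to $K=\bigcap_jV^j$. This gives (R2).

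\vskip 0.24cm
\noindent{\bf Step 2: The degree.} If $f|_{V^1}$ had degree one, the $\omega$-length of $\pa V^k$ would be at most $\lambda^{-k}$ times that of $\pa V$. But $\pa V^k$ contains an essential curve, and the lengths of essential curves are bounded below.

If the degree were $\deg f$, then $f$ would map $\cbar\sm\ol{V^1}$ into itself. By Montel's theorem, each component of $\cbar\sm V$ would lie in a Fatou component, which would then contain two marked points. But a Fatou component of a PCF map has only one point with a finite orbit, namely its center.

\vskip 0.24cm
\noindent{\bf Step 3: Straightening.} We choose the extension $G$ to be quasiregular. In the interior of each $D'$ take a closed analytic disc $D_0$ around the center. If $D'$ contains a component of $\cbar\sm V$, let $D_0$ be that component. Define $G$ on $D_0$ by $z\mapsto z^m/2$ in centered Riemann coordinates of $D_0$ and $D$, where $m=\deg f|_{\pa D'}$. On the annulus $D'\sm D_0$, interpolate by a smooth covering.

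Then $G$ is holomorphic off the closure of $V\sm V^1$. Every orbit visits $V\sm V^1$ at most once, because $G(\cbar\sm V^1)\subset\cbar\sm V$. Take the standard conformal structure on $K\cup(\cbar\sm V)$, and pull it back by $G^{k+1}$ to $V^k\sm V^{k+1}$ for each $k\ge0$. The result is $G$-invariant and has bounded dilatation. The measurable Riemann mapping theorem gives a quasiconformal map $\phi$, with $\bar\pa\phi=0$ a.e.\ on $K$, such that $g=\phi\circ G\circ\phi^{-1}$ is rational.

Each component of $\cbar\sm V$ is mapped into the interior of such a component. By the Schwarz lemma, $\cbar\sm\phi(K)$ is therefore a union of attracting basins of $g$, so its boundary is $\JJJ_g$. In particular $g$ is not a Latt\`es map. Being conjugate to $G$, it is the combinatorial renormalization.
\end{proof}

\noindent{\bf Remark.} The critical orbits of $f$ lie in $f^{-1}(\PPP)$. By (L1), the set $V^1\cap f^{-1}(\PPP)$ is the same for all domains $V$ isotopic to $U$. So (R2) holds for $f:V^1\to V$ either for all such $V$ or for none.

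\subsection{Proof of Theorem \ref{thm:renorm}}
We prove a criterion that will also give Theorem \ref{thm:coiling}. Let $\Lambda\subset\G$ be completely stable multicurves. Pieces, sides and the sets $U^n$ now refer to $\Lambda$, but we count curves of $\G$. For a side $(U,\g)$, put
$$
e_n(U,\g)=\#\{\text{curves of }f^{-n}(\G)\text{ isotopic to }\g\text{ and disjoint from }U^n\}.
$$
The first of these curves is $\g_U^n$, and the others follow it on the outside of $U^n$. The first and the last bound a closed unmarked annulus, possibly degenerate, which contains them all. We denote it by $A_n(U,\g)$.

\begin{prop}\label{prop:domain}
Let $U$ be a fixed piece of $\Lambda$ such that $e_n(U,\g)\to\infty$ for every boundary curve $\g$ of $U$. Then there is a domain $V$, isotopic to $U$ and bounded by analytic curves, with $V^1\Subset V$.
\end{prop}
\begin{proof}
Take $C$ from Lemma \ref{lem:key}(1) for $\Lambda$, and $c$ from Lemma \ref{lem:key}(2) for $\G$. Choose first $r>0$ and then $n$ so that
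$$
\frac{r+1}{\lambda}+C\le r\qquad\text{and}\qquad c\,(e_n(U,\g)-1)>r+1\quad\text{for all }\g\subset\pa U.
$$
Let $\Omega$ be the interior of $\wh{U^n}\cup\bigcup_\g A_n(U,\g)$. It is a thickening of $U^n$. Consider the continua
$$
B_s=U^n\cup\{z:\ d_n(z,\pa U^n)\le s\},\qquad s>0.
$$
A path from $\pa U^n$ to $\pa\Omega$ meets $e_n(U,\g)$ curves of $f^{-n}(\G)$ for some $\g$. Hence $B_{r+1}\subset\Omega$.

The components of $\cbar\sm\Omega$ are closed discs lying in distinct components of $\cbar\sm B_r$, and the latter are simply connected. In each of these take a level curve of the Riemann map, so close to the boundary that it surrounds the disc and lies in $B_{r+1}$. These curves bound a domain $V$ with
$$
B_r\subset V\Subset\Omega\qquad\text{and}\qquad\pa V\subset B_{r+1}.
$$
The domain $V$ is $\wh{U^n}$ with collars added, so it is isotopic to $U$. By Lemma \ref{lem:pieces} and (L2), $V^1$ is the component of $f^{-1}(V)$ containing $U^{n+1}$. The component $\Omega^1\supset\ol{V^1}$ of $f^{-1}(\Omega)$ contains no other component of $f^{-1}(U^n)$.

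Let $z\in\pa V^1$. Join $f(z)\in\pa V$ to $\pa U^n$ by a path of $n$-length at most $r+1$. This path stays in $B_{r+1}\subset\Omega$. So a lift starting at $z$ stays in $\Omega^1$ and ends on $\pa U^{n+1}$. Thus $d_{n+1}(z,\pa U^{n+1})\le r+1$, and by \eqref{eq:expand} and Lemma \ref{lem:key}(1),
$$
d_n(z,\pa U^n)\le\frac{r+1}{\lambda}+C\le r.
$$
This proves $\pa V^1\subset B_r\subset V$. Each component of $\cbar\sm V$ is therefore either contained in $V^1$ or disjoint from $\ol{V^1}$. The first case is impossible, since $V^1$ is parallel to $V$ and so contains no marked point outside $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renorm}]
Replace $f$ by $f^p$ and take $\Lambda=\G$. Then $e_n(U,\g)=\kappa_n(\g,\G)\to\infty$ for every $\g\subset\pa U$. Apply Proposition \ref{prop:domain} and Lemma \ref{lem:straight}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coiling}}
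Let $\Lambda$ be the completely stable multicurve formed by the coiling curves of $\G$. Every self-map of a finite set has an idempotent iterate. So after replacing $f$ by an iterate, we may assume that $\sigma\circ\sigma=\sigma$ on the sides of $\Lambda$. In particular $\Lambda$ has a fixed piece. By Proposition \ref{prop:domain} and Lemma \ref{lem:straight}, it is enough to find a fixed piece with $e_n\to\infty$ on all its sides.

If $\sigma(U,\g)=(W,\beta)$, then by Lemma \ref{lem:pieces} the annulus $A_n(W,\beta)$ has a lift attached to the outside of $U^{n+1}$ along $\g_U^{n+1}$. Hence
\begin{equation}\label{eq:sides}
e_{n+1}(U,\g)\ge e_n(\sigma(U,\g)).
\end{equation}
In particular $e_n$ is non-decreasing on each side fixed by $\sigma$. Call a side {\bf blocked} if it is fixed by $\sigma$ and its sequence $e_n$ is bounded. If $U$ is a fixed piece and $e_n(U,\g)\not\to\infty$, then $\sigma(U,\g)$ is a blocked side of $U$ by \eqref{eq:sides}. So we only need a fixed piece without blocked sides.

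\begin{lem}\label{lem:walk}
Let $(U,\g)$ be blocked, and let $W$ be the piece across $\g$. Then $W$ is fixed and $(W,\g)$ is not blocked.
\end{lem}
\begin{proof}
Since $f(\g_U^1)=\g$, formula \eqref{eq:count} for $\Lambda$ gives
$$
\kappa_{n+1}(\g,\Lambda)\ge\kappa_n(\g,\Lambda)+\kappa_1(\g,\Lambda)-1.
$$
But $\kappa_n(\g,\Lambda)\le e_n(U,\g)$ is bounded, so $\kappa_1(\g,\Lambda)=1$. Thus $U^1$ and $W^1$ are adjacent along $\g_U^1$. As $f$ maps this curve to $\g$ and $U^1$ to $U$, it maps $W^1$ to $W$.

No curve of $f^{-n}(\G)$ meets both $U^n$ and $W^n$. Hence
$$
e_n(U,\g)+e_n(W,\g)\ge\kappa_n(\g,\G)\to\infty,
$$
and $e_n(W,\g)$ is unbounded.
\end{proof}

The pieces of $\Lambda$ are the vertices of a finite tree whose edges are the curves of $\Lambda$. Start at a fixed piece. As long as the current piece has a blocked side, leave it through that side. By Lemma \ref{lem:walk}, the walk visits only fixed pieces and never turns back along the edge it has just used. In a finite tree such a walk must stop, and it stops at a fixed piece $U$ without blocked sides.

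The resulting renormalization domains are parallel to $U$. So their essential boundary curves are isotopic to curves of $\Lambda$, which are coiling in $\G$. \hfill$\square$

\end{document}
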